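\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Rigidity of Non-Central Potentials with Energy Levels in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Analytic continuation in the magnetic quantum number is used to find all analytic ring-shaped and double ring-shaped angular potentials whose levels are given by a closed formula. Nothing is assumed about the wave functions, and only the two classical families survive. For a double ring, one level in closed form forces this conclusion. For potentials regular on the sphere two levels force it, and an example shows that one does not.
\end{abstract}

\section{Introduction}

Using supersymmetric perturbation theory, G\"on\"ul and Ko\c{c}ak \cite{GK} asked why some non-central potentials
\begin{equation}\label{U}
U=U_1(r)+\frac{U_2(\theta)}{r^2}+\frac{U_3(\varphi)}{r^2\sin^2\theta}
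\end{equation}
are exactly solvable. They reduced the polar equation to a Riccati equation for a correction to the superpotential $\ell\tanh z$. From two particular solutions they obtained
\begin{equation}\label{fam}
U_2=\frac{\beta+\gamma\cos\theta}{\sin^2\theta},\qquad
U_2=\frac{\delta}{\sin^2\theta}+\frac{c}{\cos^2\theta}.
\end{equation}
Their argument does not exclude other solvable forms of $U_2$, and it takes for granted that a solution of the Riccati equation leads to the whole spectrum.

The aim of this Letter is to prove the converse of their result from a hypothesis on the energies alone. We add to either potential in (\ref{fam}) an arbitrary analytic function, of $\cos\theta$ in the first case and of $\cos2\theta$ in the second, and regard each level as a function of the magnetic quantum number $m$. If the added function is not constant, we show that the number of levels having a closed formula is finite in the first case, at most one if $\gamma=0$, and zero in the second case. The formula may contain radicals, quadratures and arbitrary meromorphic functions. We also construct a potential with exactly one such level. It shows that the bound for $\gamma=0$ is sharp and that the Riccati criterion of \cite{GK} is not sufficient.

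The potentials (\ref{fam}) go back to work on superintegrability and ring-shaped molecules \cite{Mak}. Lists of solvable angular terms have been drawn up by shape invariance \cite{KB,Dutt}, tridiagonal representations \cite{Alh} and exceptional polynomials \cite{Kum}. Each list starts from an ansatz. The closest impossibility results come from differential Galois theory \cite{AMW,Com}. They concern closed forms of the \emph{wave functions}, for potentials in a given differential field such as the rational functions. The branching of eigenvalues in a coupling constant has been studied for particular operators \cite{BW,DM}, and from that subject we borrow the device of testing a sum over branches against perturbation coefficients. Reading Taylor coefficients from low-lying levels is familiar in semiclassical inverse theory \cite{GU}. We know of no earlier result that determines $U_2$ from the mere existence of a formula for its levels.

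\section{The Model}

We begin with a perturbed P\"oschl--Teller problem that covers both cases. Let $V(x)$ be real and analytic on the closed interval $[-1,1]$, put $x=\cos\vartheta$, and consider on $L^2(0,\pi)$
\begin{equation}\label{H}
H=H_0+V=-\frac{d^2}{d\vartheta^2}+Q,\qquad
Q=\frac{a^2-\frac14}{2(1-x)}+\frac{b^2-\frac14}{2(1+x)}+V(x).
\end{equation}
With $\psi=(1-x)^{a/2+1/4}(1+x)^{b/2+1/4}F(x)$ and $\sigma=(a+b+1)/2$, the equation $H\psi=\Lambda\psi$ becomes
\begin{equation}\label{L}
LF\equiv-(1-x^2)F''+[a-b+(a+b+2)x]F'+(\sigma^2+V)F=\Lambda F .
\end{equation}
For real $a,b>-1$ we take the self-adjoint $H_0$ whose normalized eigenfunctions $\chi_n$ correspond to the Jacobi polynomials $F\propto P_n^{(a,b)}$. Its eigenvalues are $\varepsilon_n=(n+\sigma)^2$. The eigenvalues of $H$ are simple, and we write them in increasing order as
\[
\Lambda_n=\varepsilon_n+\Delta_n,\qquad |\Delta_n|\le v=\sup_{[-1,1]}|V| .
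\]
The parameters will move along one of the curves
\begin{equation}\label{curves}
\text{(I)}\quad a=t+\frac{\gamma}{2t},\quad b=t-\frac{\gamma}{2t};
\qquad\qquad
\text{(II)}\quad a=2t,\quad b>-1\ \text{fixed}.
\end{equation}
On both curves $\sigma=t+\text{const}$. The complex variable $t$ ranges over $X=\mathbb C\setminus\{0\}$ on curve (I) with $\gamma\ne0$, and over $X=\mathbb C$ otherwise.

We say that a function has \emph{closed form} if it can be built from single-valued analytic functions with at most countably many singularities by finitely many arithmetic operations, compositions, differentiations, integrations and solutions of algebraic equations. This admits all elementary and Liouvillian functions, and also, for instance, gamma and elliptic functions. A level has closed form if it agrees with such a function on a real interval of the parameter. Our first task is to show that such a level is algebraic.

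Put $w=e^{i\vartheta}$, so that $x=(w+w^{-1})/2$. Choose $\rho>1$ such that $V$ is holomorphic near the closed ellipse $1\le|w|\le\rho$. Let $\|\cdot\|_\rho$ be the mean square norm on $|w|=\rho$, and let $L$ act on the closure in this norm of the polynomials in $x$. The functions $\cos k\vartheta$ form an orthogonal basis of this space. For $a=b=-\frac12$ and $V=0$ we have $L=D=-d^2/d\vartheta^2$, with eigenvalues $k^2$. In general $L-D$ is of first order, with coefficients bounded on $|w|=\rho$, so it has $D$-bound zero. Thus $L$ is, for all complex $a,b$, a holomorphic family of type (A) with compact resolvent \cite[Chs.~IV, VII]{Kato}.

We need to locate its eigenvalues uniformly in $T=2+|a|+|b|$. The constants $C_i$ below depend only on $V$ and $\rho$, and also serve for $sV$ with $0\le s\le1$. Let $LF=\Lambda F$. Up to a constant factor, $\psi=w^\sigma\Phi$, where
\[
\Phi=\omega F=\sum_{j\in\mathbb Z}\Phi_jw^j,\qquad
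\omega=(1-w^{-1})^{a+1/2}(1+w^{-1})^{b+1/2},
\]
and $\omega$ is single-valued for $|w|>1$. Equation (\ref{H}) reads $[(w\,d/dw+\sigma)^2-\Lambda]\Phi=-Q\Phi$, and $|Q|\le C_1T^2$ on $|w|=\rho$. Hence
\begin{equation}\label{pars}
\sum_j|(j+\sigma)^2-\Lambda|^2\,|\Phi_j|^2\rho^{2j}\le C_1^2T^4\|\Phi\|_\rho^2 .
\end{equation}
Fix $\rho'\in(1,\rho)$. Since $F$ is invariant under $w\to1/w$, we have $\|F\|_{\rho'}\le\|F\|_\rho$. Also $|\omega|^{\pm1}\le e^{C_2T}$ on both circles. Therefore
\[
\sum_{j<-K}|\Phi_j|^2\rho^{2j}\le(\rho'/\rho)^{2K}\|\Phi\|_{\rho'}^2
\le(\rho'/\rho)^{2K}e^{4C_2T}\|\Phi\|_\rho^2\le\tfrac34\|\Phi\|_\rho^2
\]
for $K=C_3T$. By (\ref{pars}), $|\Lambda-(j+\sigma)^2|\le2C_1T^2$ for some integer $j\ge-C_3T$. For such $j$ and any integer $N\ge C_4T^2$,
\[
\bigl||j+\sigma|^2-|N+\tfrac12+\sigma|^2\bigr|
=|j-N-\tfrac12|\,|j+N+\tfrac12+2\,\mathrm{Re}\,\sigma|>2C_1T^2 .
\]
So no eigenvalue lies on the circle $|\Lambda|=|N+\frac12+\sigma|^2$. Deform $(a,b,V)$ linearly to $(-\frac12,-\frac12,0)$. The rank of the Riesz projection does not change, and we conclude that
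\begin{equation}\label{count}
|\Lambda|<|N+\tfrac12+\sigma|^2\ \text{ contains exactly $N+1$ eigenvalues if }N\ge C_4T^2,
\end{equation}
counted with algebraic multiplicity. For real $a,b>-1$, a generalized eigenfunction of $L$ gives one of $H$. Comparing (\ref{count}) with $|\Delta_n|\le v$ then shows that the eigenvalues of $L$ are simple and are exactly the $\Lambda_n$.

Now let $t$ vary in $X$, starting from a large real $t_0$. Over a relatively compact domain containing $t_0$, the eigenvalues inside a circle (\ref{count}) are the roots of a monic polynomial with holomorphic coefficients. Its discriminant is nonzero at $t_0$. Each annulus between two consecutive larger circles contains exactly one eigenvalue. Hence multiple eigenvalues occur only on a discrete set $\Sigma\subset X$, and every $\Lambda_n$ continues along all paths in $X\setminus\Sigma$. Moreover, \emph{every loop permutes the levels and moves only finitely many of them}. Let $S$ be the orbit of an index $n$, and let $\Gamma$ be the group of permutations of $S$ induced by the loops.

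We use the following theorem of Khovanskii \cite{Kho}. A function of closed form has at most countably many singular points, and its monodromy group has a finite chain of subgroups, each normal in the preceding one with finite or abelian quotient, that starts with the whole group and ends inside the stabilizer of a germ. If $\Lambda_n$ has closed form, we intersect this chain with the subgroup given by our loops. This gives a chain $\Gamma=\Gamma_1\supset\dots\supset\Gamma_l$ of the same kind, in which $\Gamma_l$ fixes $n$.

This forces $S$ to be finite, by an argument known from the theory of finitary permutation groups \cite{Wie}. Suppose that $S$ is infinite and that $\Gamma_i$ is transitive on it. Then $\Gamma_i$ permutes the orbits of $\Gamma_{i+1}$ transitively. If these orbits were finite, there would be infinitely many of them, so $\Gamma_i/\Gamma_{i+1}$ would be infinite and therefore abelian. An element moving one orbit would then move all of them, which is impossible. So the orbits are infinite. A permutation of finite support cannot move an infinite orbit to another, so $\Gamma_{i+1}$ is transitive. By induction $\Gamma_l$ is transitive, although it fixes $n$.

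Thus $S$ is finite, and the sums
\begin{equation}\label{tau}
\tau_r(t)=\sum_{k\in S}(\Lambda_k-\sigma^2)^r,\qquad r=1,2,\dots,
\end{equation}
are single-valued. They are bounded near each point of $\Sigma$, and so are holomorphic on $X$. Any $t$ can be reached from $t_0$ by a path on which $T=O(1+|t|+|\gamma/t|)$, where the last term is omitted when $X=\mathbb C$. No branch crosses a circle (\ref{count}) along this path, so $\Lambda_k=O((1+|t|+|\gamma/t|)^4)$ for $k\in S$. Liouville's theorem now gives our basic tool.

\medskip\noindent
\textbf{Proposition.} \emph{If $\Lambda_n$ has closed form, its orbit $S$ is finite. The sums $\tau_r$ are polynomials in $t$ if $X=\mathbb C$. Otherwise they are Laurent polynomials with a pole of order at most $4r$ at $t=0$.}
\medskip

We shall compare this with perturbation theory at real $t$. Let $V_{kn}=\langle\chi_k,V\chi_n\rangle$, and suppose that $g=\min_{k\ne n}|\varepsilon_k-\varepsilon_n|>4v$. If $\Pi$ projects on the orthogonal complement of $\chi_n$, then
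\[
\Delta_n=V_{nn}-\langle\Pi V\chi_n,[\Pi(H-\Lambda_n)\Pi]^{-1}\Pi V\chi_n\rangle .
\]
The operator in square brackets differs from $\Pi(H_0-\varepsilon_n)\Pi$ by at most $2v$ in norm. Hence
\begin{equation}\label{pert}
\Bigl|\Delta_n-V_{nn}+\sum_{k\ne n}\frac{V_{kn}^2}{\varepsilon_k-\varepsilon_n}\Bigr|
\le\frac{4v}{g^2}\,\|V\chi_n\|^2 .
\end{equation}
This uses only the boundedness of $V$. Matrix elements are computed from the Jacobi recurrence \cite{Sze}, by which $x$ is tridiagonal with
\begin{equation}\label{jac}
x_{kk}=\frac{b^2-a^2}{d_k(d_k+2)},\qquad
x_{k-1,k}^2=\frac{4k(k+a)(k+b)(k+a+b)}{d_k^2(d_k^2-1)},
\end{equation}
where $d_k=2k+a+b$ and $x_{k-1,k}>0$. As $k\to\infty$ these entries tend to $0$ and $\frac14$. So for polynomial $V$, and by approximation for continuous $V$, the element $V_{nn}$ tends to the mean of $V$ over $\vartheta$. Since $g\to\infty$ with $n$, (\ref{pert}) gives, for each fixed large $t$,
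\begin{equation}\label{mean}
\lim_{n\to\infty}\Delta_n(t)=\frac1\pi\int_0^\pi V(\cos\vartheta)\,d\vartheta .
\end{equation}

\section{Application}

In units in which the kinetic energy is $-\nabla^2$, the polar equation for (\ref{U}) is
\begin{equation}\label{polar}
P''+\cot\theta\,P'+\Bigl[\lambda-\frac{m^2}{\sin^2\theta}-U_2(\theta)\Bigr]P=0,\qquad \lambda=\ell(\ell+1).
\end{equation}
Its levels are denoted by $\lambda_n(m)$. The constant $m^2$ varies continuously with $U_3$, and the formulas of \cite{GK} hold for non-integer $m$. We therefore take $m$ real, and return to integer $m$ at the end. For Coulomb or oscillator $U_1$ the total energy is an algebraic function of $\lambda$ and conversely, so the results below apply equally to it.

We first treat the ring-shaped potentials
\begin{equation}\label{ring}
U_2=\frac{\beta+\gamma\cos\theta}{\sin^2\theta}+V(\cos\theta).
\end{equation}
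Every real $U_2$ for which $\sin^2\theta\,U_2$ is analytic on the sphere has this form. With $\vartheta=\theta$ and $\psi=\sqrt{\sin\theta}\,P$, Eq.~(\ref{polar}) becomes (\ref{H}) on curve (I), with
\[
\Lambda=\lambda+\tfrac14,\qquad a=\sqrt{m^2+\beta+\gamma},\qquad b=\sqrt{m^2+\beta-\gamma}.
\]
Since $t=(a+b)/2$ and $m$ are algebraically related, closed form in one means closed form in the other. If $V$ is constant, then $\lambda_n=(n+t)(n+t+1)+V$.

Suppose that $V$ is not constant, and subtract a constant so that $V(0)=0$. Let its even and odd parts begin with $Ax^{2j}$ and $Bx^{2q+1}$ respectively. If a part vanishes identically, we omit the corresponding terms below. For fixed $k$ and $t\to+\infty$, (\ref{jac}) gives
\[
x_{k-1,k}\sim\sqrt{\frac{k}{2t}},\qquad x_{kk}=-\frac{2\gamma}{(2t)^2}(1+o(1)),\qquad
\varepsilon_k-\varepsilon_n\sim2t(k-n).
\]
Thus $\sqrt{2t}\,x$ tends, entry by entry, to the coordinate $y$ of the oscillator $-d^2/dy^2+y^2/4$. In terms of the oscillator states put
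\[
M_j(n)=\langle n|y^{2j}|n\rangle,\qquad
R_q(n)=\sum_{k\ne n}\frac{\langle k|y^{2q+1}|n\rangle^2}{k-n}.
\]
Since $\|x^K\chi_n\|=O(t^{-K/2})$ for every $K$, we may replace $V$ in (\ref{pert}) by a Taylor polynomial, with an error of arbitrarily high order in $1/t$. The diagonal element of $x^{2q+1}$ comes, to leading order, from products containing exactly one diagonal entry of $x$, which can occupy $2q+1$ positions. The second-order sum is governed by $Bx^{2q+1}$ if $2q+1<2j$, and is $O(t^{-2j-1})$ otherwise. We obtain
\begin{equation}\label{asym}
\Delta_n=\frac{AM_j(n)}{(2t)^j}-\frac{2\gamma(2q+1)BM_q(n)}{(2t)^{q+2}}-\frac{B^2R_q(n)}{(2t)^{2q+2}}+o(t^{-J})
=\frac{\kappa(n)}{(2t)^J}+o(t^{-J}).
\end{equation}
Here $J\ge1$ is the least exponent among the terms present, and $\kappa$ is the sum of the numerators, with their signs, having that exponent.

Both $M_j$ and $R_q$ can be computed. Mehler's formula gives
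\[
\sum_nM_j(n)\xi^n=(2j-1)!!\,\frac{(1+\xi)^j}{(1-\xi)^{j+1}} .
\]
Expanding with $(1+\xi)^2/(1-\xi)^2=1+4\xi/(1-\xi)^2$ and writing $\nu=2n+1$, we find
\begin{equation}\label{M}
\begin{aligned}
M_{2h}&=(4h-1)!!\sum_{k=0}^h\binom hk4^k\binom{n+k}{2k},\\
M_{2h+1}&=(4h+1)!!\;\nu\sum_{k=0}^h\binom hk\frac{4^k}{2k+1}\binom{n+k}{2k}.
\end{aligned}
\end{equation}
For $R_q$ we use the method of Dalgarno and Lewis \cite{DL}. Let $h_n(y)$ be the normalized oscillator state, and let $p=\sum_{i=0}^qp_iy^{2i}$. Direct differentiation gives
\[
\Bigl(-\frac{d^2}{dy^2}+\frac{y^2}4-\frac\nu2\Bigr)(p'h_n-2ph_n')=\bigl[-p'''+(y^2-2\nu)p'+yp\bigr]h_n .
\]
The square bracket equals $y^{2q+1}$ if $p_q=1/(2q+1)$ and, for $i<q$,
\begin{equation}\label{rec}
(2i+1)p_i=4(i+1)\nu\,p_{i+1}+4(i+1)(i+2)(2i+3)\,p_{i+2},
\end{equation}
where $p_{q+1}=0$. Then $R_q=\langle y^{2q+1}h_n,\,p'h_n-2ph_n'\rangle$, and an integration by parts gives
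\begin{equation}\label{R}
R_q=\sum_{i=0}^q(2q+1+4i)\,p_i\,M_{q+i}.
\end{equation}
For example, $R_0=1$ and $R_1=30n^2+30n+11$. By (\ref{M})--(\ref{R}), $M_j$ and $R_q$ are polynomials in $n$ of degrees $j$ and $2q$, positive for $n=0,1,2,\dots$.

If the first term of (\ref{asym}) contributes to $\kappa$, it has degree $J$, while any other contribution has degree $J-2$. If it does not contribute, then $\kappa$ is a single nonzero term, except when $q=0$, in which case $\kappa=-B(B+2\gamma)$. So $\kappa$ is a nonzero polynomial unless $q=0$ and $B=-2\gamma$.

In this exceptional case write
\[
U_2=\frac{\beta-\gamma x}{1-x^2}+\tilde V,\qquad \tilde V=V+\frac{2\gamma x}{1-x^2}.
\]
Then $\tilde V'(0)=0$, and $\tilde V\not\equiv0$ because $V$ is bounded. Let $\tilde H$ be the operator (\ref{H}) with $a$ and $b$ exchanged, and with $V$ replaced by $\tilde V$ on $|x|\le\frac12$ and by zero elsewhere. It has the same $\varepsilon_n$, and it coincides with $H$ on $|x|\le\frac12$. Formula (\ref{asym}) applies to $\tilde H$ and is not exceptional there.

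The $n$th levels of $H$ and $\tilde H$ differ by $O(t^{-K})$ for every $K$. Indeed, for a normalized eigenfunction $\psi$ of $H$ and a real cutoff $\zeta$,
\[
\|(\zeta\psi)'\|^2+\int(Q-\Lambda_n)\zeta^2\psi^2\,d\vartheta=\|\zeta'\psi\|^2 .
\]
On $|x|\ge\frac18$ we have $Q-\Lambda_n\ge t^2/100$ for large $t$. Iterating with nested cutoffs shows that $\psi$ and $\psi'$ are $O(t^{-K})$ in $L^2(|x|\ge\frac14)$. Cutting $\psi$ off to $|x|<\frac12$ therefore gives an approximate eigenfunction of $\tilde H$ with error $O(t^{-K})$. The nearby eigenvalue of $\tilde H$ is the $n$th, because the gaps grow with $t$. Hence in every case $\Delta_n=\kappa(n)(2t)^{-J}+o(t^{-J})$ for some $J\ge1$ and some nonzero real polynomial $\kappa$.

Now suppose that infinitely many levels have closed form. By the Proposition there are infinitely many disjoint finite orbits $S$, and along them $\min S\to\infty$. The average of $\Delta_k(t)$ over $k\in S$ is a Laurent polynomial with a pole of order at most four at $t=0$. It is bounded as $t\to+\infty$, so it is a polynomial in $1/t$ of degree at most four. By (\ref{mean}) these polynomials converge to a constant at every large $t$, so their coefficients of $(2t)^{-J}$ tend to zero. But this coefficient is the average of $\kappa$ over $S$, and for large $n$ the polynomial $\kappa$ has constant sign and is bounded away from zero. This contradiction proves the first result.

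\medskip\noindent
\textbf{Theorem 1.} \emph{If infinitely many levels $\lambda_n(m)$ of the potential (\ref{ring}) have closed form, then $V$ is constant.}
\medskip

For $\gamma=0$ we can say more. Let $V$ be non-constant as before, and let $S$ be the orbit of a level of closed form. Since $\varepsilon_k-\sigma^2=k(k+2\sigma)$, the expression
\[
\tau_r-\sum_{k\in S}[k(k+2\sigma)]^r=r(2t)^{r-1-J}\sum_{k\in S}k^{r-1}\kappa(k)+o(t^{r-1-J})
\]
is now a polynomial in $t$. For $r\le J$ it tends to zero, and so it vanishes. Thus
\begin{equation}\label{orth}
\sum_{k\in S}f(k)\kappa(k)=0\quad\text{for every polynomial $f$ of degree less than $J$}.
\end{equation}
If $\kappa$ consisted of a single term of (\ref{asym}), it would have a strict constant sign, contrary to (\ref{orth}) with $f=1$. Both parts of $V$ are therefore present, and
\begin{equation}\label{kappa}
J=j=2q+2,\qquad \kappa=AM_{2q+2}-B^2R_q .
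\end{equation}

We claim that this $\kappa$ vanishes for at most one $n\in\{0,1,2,\dots\}$. The proof is a computation modulo $8$. Put $u=n(n+1)/2$, so that $\nu^2=1+8u$. Let $\mathcal O$ be the ring of polynomials in $u$ whose coefficients are rationals with odd denominators, and write ``odd'' for any quotient of odd integers. We have
\[
4^k\binom{n+k}{2k}=\frac{8^k}{(2k)!}\prod_{i=0}^{k-1}\Bigl(u-\frac{i(i+1)}2\Bigr).
\]
For $k\ge1$, the power of $2$ dividing $(2k)!$ is at most $2^{2k-1}$. So this expression equals $4u$ for $k=1$ and lies in $8\mathcal O$ for $k\ge2$. By (\ref{M}),
\begin{equation}\label{modM}
M_{2h}\equiv\text{odd}+4hu\pmod{8\mathcal O},\qquad \nu M_{2h+1}\equiv1\pmod{2\mathcal O},
\end{equation}
and $M_{2h+1}\in\nu\mathcal O$. By (\ref{rec}), $p_q$ is odd and $p_{q-1}=4q\nu\cdot\text{odd}$. For $i\le q-2$, $p_i$ lies in $8\mathcal O$ or in $8\nu\mathcal O$ according as $q-i$ is even or odd. Hence only the terms $i=q$ and $i=q-1$ of (\ref{R}) survive modulo $8\mathcal O$, and
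\begin{equation}\label{modR}
R_q\equiv\text{odd}+4qu\pmod{8\mathcal O}.
\end{equation}
Regard $R=R_q$ and $M=M_{2q+2}$ as functions of $u$. For distinct integers $u$ and $u'$, (\ref{modM}) and (\ref{modR}) give
\[
\frac{R(u)-R(u')}{u-u'}\,M(u')-\frac{M(u)-M(u')}{u-u'}\,R(u')\equiv4q-4(q+1)\equiv4\pmod 8 .
\]
The left side equals $[R(u)M(u')-R(u')M(u)]/(u-u')$. So $R_q/M_{2q+2}$ takes distinct values at distinct $n$, which proves the claim.

Finally, $\kappa$ is a polynomial of degree $J/2$ in $u$. It therefore has at most $J/2<J$ zeros on the half-line $n\ge0$, counted with multiplicity. In (\ref{orth}) take for $f$ the monic polynomial with exactly these zeros. Then $f\kappa$ does not change sign for $n\ge0$, so $\kappa$ vanishes on all of $S$. By the claim, $S$ consists of one index $n$, and no other level has closed form. The Proposition makes $\Delta_n$ a polynomial tending to zero, so $\Delta_n\equiv0$. Restoring the constant $V(0)$, we have the second result.

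\medskip\noindent
\textbf{Theorem 2.} \emph{Let $\gamma=0$ in (\ref{ring}), and let $V$ be non-constant. At most one level has closed form, and such a level equals $(n+t)(n+t+1)+V(0)$ with $t=\sqrt{m^2+\beta}$. There is no such level unless, for some $q\ge0$, the odd and even parts of $V-V(0)$ vanish at $x=0$ to the exact orders $2q+1$ and $4q+4$.}
\medskip

In particular, no level of the point dipole $U_2\propto\cos\theta$ has closed form, although its polar equation has a tridiagonal representation \cite{Alh}. The same holds for the point quadrupole and for every non-constant even $V$.

The single exceptional level does occur. Take $\beta=\gamma=0$, so that $a=b=m$, and try $F=m+G(x)$ and $\Lambda=\sigma^2$ in (\ref{L}). The equation holds for all $m$ provided that
\begin{equation}\label{G}
V=-2xG',\qquad (1-x^2)G''+2x(G-1)G'=0 .
\end{equation}
To solve it, define for continuous $G:[-1,1]\to[1,2]$
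\[
E_G(x)=\exp\Bigl(-\int_0^x\frac{2s\,(G(s)-1)}{1-s^2}\,ds\Bigr),\qquad
(\mathcal TG)(x)=1+\frac{\int_{-1}^xE_G}{\int_{-1}^1E_G}.
\]
Since $1-x^2\le E_G\le1$, the map $\mathcal T$ is continuous in the uniform norm and takes this convex set into its subset of $\frac34$-Lipschitz functions. Schauder's theorem gives a fixed point. It is strictly increasing, has $G(-1)=1$ and $G(1)=2$, and is an analytic solution of (\ref{G}) on $(-1,1)$.

At an endpoint $x_0=\pm1$, put $k=G(x_0)-1\in\{0,1\}$ and $G'=(x-x_0)^k\eta$. Then (\ref{G}) becomes
\[
\frac{\eta'}{\eta}=\frac{k}{x+x_0}+\frac{2x}{x+x_0}\int_0^1 s^k(x-x_0)^k\,\eta(x_0+s(x-x_0))\,ds .
\]
The integral is an average of $G'$ and is bounded, so $\eta$ has a finite limit at $x_0$. Integrated from $x_0$ with this initial value, the equation is a contraction both on a small complex disc and on a small real segment. The two fixed points agree on the segment, so $G$ is analytic at $x_0$. Since $m+G>0$, we have found the ground state.

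\medskip\noindent
\textbf{Theorem 3.} \emph{There is a non-constant potential $U_2=-2\cos\theta\,G'(\cos\theta)$, analytic on the whole sphere, for which}
\[
\lambda_0(m)=m(m+1),\qquad P=\sin^m\theta\,[m+G(\cos\theta)]
\]
\emph{for every $m\ge0$. By Theorem 2, none of its excited levels has closed form.}
\medskip

In the variable of \cite{GK}, $\cos\theta=-\tanh z$, the function $\Delta W=-\partial_z\log(\ell+G)$ satisfies
\[
\Delta W^2-\Delta W'+2\ell\tanh z\,\Delta W=U_2\,\mathrm{sech}^2z
\]
for every $\ell\ge0$, and the right side does not depend on $\ell$. This is Eq.~(22) of \cite{GK}. A solution of that equation therefore need not give a closed formula for any further level.

We turn to the double ring-shaped potentials
\begin{equation}\label{double}
U_2=\frac{\delta}{\sin^2\theta}+\frac{c}{\cos^2\theta}+4V(\cos2\theta),\qquad 0<\theta<\frac\pi2 .
\end{equation}
Here $c=b^2-\frac14$, and the boundary condition at the equator is $P\sim(\cos\theta)^{b+1/2}$ with any $b>-1$. With $\vartheta=2\theta$ and $\psi=\sqrt{\sin\theta}\,P$, we obtain (\ref{H}) on curve (II), with $4\Lambda=\lambda+\frac14$ and $a=\sqrt{m^2+\delta}$. For $V=0$ this gives $\ell=2n+a+b+\frac12$, in agreement with \cite{GK}.

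Let $V$ be non-constant, and subtract a constant so that $V=A(1+x)^j+\cdots$ near $x=-1$, with $j\ge1$ and $A\ne0$. By (\ref{jac}), the matrix $t(1+x)$ tends to the tridiagonal matrix with diagonal entries $2k+b+1$ and off-diagonal entries $\sqrt{k(k+b)}$, $k\ge1$. These entries are positive, so the diagonal entries $K_j(n)$ of its $j$th power are positive. Since $\|V\chi_n\|=O(t^{-j})$, (\ref{pert}) gives
\[
\Delta_n=A\,K_j(n)\,t^{-j}(1+o(1)).
\]
The sum of the $\Delta_k$ over a finite set of indices thus tends to zero without vanishing identically, and cannot be a polynomial. The Proposition yields the last of our rigidity results.

\medskip\noindent
\textbf{Theorem 4.} \emph{If a single level $\lambda_n(m)$ of the potential (\ref{double}) has closed form, then $V$ is constant.}
\medskip

It remains to consider a formula that is known only at integer $m$. Some growth condition is needed here, since an entire function can interpolate any sequence. Suppose that $f(m)$ is holomorphic in a right half-plane, that $f(m)=m^2+O(|m|)$ there, and that $f(m)=\lambda_n(m)$ at all large integers. For an algebraic $f$, the first two conditions follow from the third and the Puiseux expansion at infinity.

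Put $\lambda=f(m)$ in (\ref{L}), so that $\Lambda-\sigma^2=O(|m|)$. Let $F_\pm$ be the solutions that are analytic and equal to one at $x=\pm1$. They are holomorphic in $m$. With $\mu=(1-x)^a(1+x)^b$,
\begin{equation}\label{volt}
F_\pm'(x)=\int_x^{\pm1}\frac{\mu(y)}{(1-x^2)\mu(x)}\,[\Lambda-\sigma^2-V(y)]\,F_\pm(y)\,dy .
\end{equation}
Restrict $m$ to $\mathrm{Re}\,m\ge m_0+1$ with $m_0$ large, and for $F_+$ write $y=x+(1-x)s$.

For the potentials (\ref{ring}) and $x\ge0$, we have $|\mu(y)/\mu(x)|\le2(1-s^2)^{m_0}$. Hence $|F_+'(x)|\le C|m|m_0^{-1/2}\max_{[x,1]}|F_+|$, with $C$ independent of $m_0$. The same bound holds for $F_-$ on $[-1,0]$. By Gronwall's inequality, the Wronskian of $F_+$ and $F_-$ at $x=0$ has exponential type $O(m_0^{-1/2})$ in $m$.

For the potentials (\ref{double}) we take the Wronskian at $x=-1+\epsilon$. To the right of this point $|\mu(y)/\mu(x)|\le C_\epsilon(1-s)^{m_0}$, so $F_+$ has type at most $C'_\epsilon/m_0$. To the left, $(\frac{1-x}2)^aF_-$ satisfies (\ref{volt}) with $a$ replaced by $-a$, and the ratio of weights is then at most $[(1+y)/(1+x)]^b$ in modulus. So $F_-$ has type $O(\epsilon)$ there.

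In both cases the Wronskian has type less than $\pi$ once $\epsilon$ is small and $m_0$ is large, and it vanishes at the integers. By Carlson's theorem \cite{Tit} it vanishes identically. Thus $f(m)$ is a level for all large real $m$, and by continuity it is the $n$th.

\medskip\noindent
\textbf{Corollary.} \emph{Theorems 1, 2 and 4 remain true if the closed formulas are assumed valid only at large integers $m$, provided that they are algebraic or, more generally, are holomorphic and equal to $m^2+O(|m|)$ in a right half-plane.}

\section{Concluding Remarks}

Among analytic ring-shaped and double ring-shaped potentials, the two families (\ref{fam}) are, up to an additive constant, the only ones whose spectrum has a closed formula. The reason does not depend on the method of solution. A level is either algebraic in $m$ or has infinitely many branches, which are permuted in a way that no closed formula allows, and too many algebraic levels contradict the large-$m$ expansion. In particular, rational extensions of the kind studied in \cite{Kum}, if they lie in our classes, can retain a closed spectrum for all $m$ only by letting the potential change with $m$.

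Two questions remain open. For $\gamma\ne0$ we have shown only that the number of closed-form levels is finite, and we have not found the sharp bound. Also, the condition on the axis cannot simply be dropped. The solvable term $\cot\theta$ \cite{Dutt} is singular like $1/\sin\theta$ there and lies outside both classes. Including such terms would require control of the poles that the levels then acquire in the complex $m$-plane.

\begin{thebibliography}{99}
\bibitem{GK} B. G\"on\"ul and M. Ko\c{c}ak, Systematic search of exactly solvable non-central potentials, arXiv:quant-ph/0409085.
\bibitem{Mak} A. A. Makarov, J. A. Smorodinsky, Kh. Valiev and P. Winternitz, Nuovo Cimento A {\bf 52} (1967) 1061; H. Hartmann, Theor. Chim. Acta {\bf 24} (1972) 201.
\bibitem{KB} A. Khare and R. K. Bhaduri, Am. J. Phys. {\bf 62} (1994) 1008.
\bibitem{Dutt} R. Dutt, A. Gangopadhyaya and U. P. Sukhatme, Am. J. Phys. {\bf 65} (1997) 400.
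\bibitem{Alh} A. D. Alhaidari, arXiv:quant-ph/0410130; A. D. Alhaidari and H. Bahlouli, Phys. Rev. Lett. {\bf 100} (2008) 110401.
\bibitem{Kum} N. Kumari, R. K. Yadav, A. Khare and B. P. Mandal, arXiv:1707.03289.
\bibitem{AMW} P. B. Acosta-Hum\'anez, J. J. Morales-Ruiz and J.-A. Weil, arXiv:1008.3445.
\bibitem{Com} T. Combot, arXiv:1609.04348.
\bibitem{BW} C. M. Bender and T. T. Wu, Phys. Rev. {\bf 184} (1969) 1231; A. Eremenko and A. Gabrielov, arXiv:0802.1461.
\bibitem{DM} P. Djakov and B. Mityagin, J. Approx. Theory {\bf 139} (2006) 293.
\bibitem{GU} V. Guillemin and A. Uribe, Math. Res. Lett. {\bf 14} (2007) 623.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976).
\bibitem{Kho} A. Khovanskii, \emph{Topological Galois Theory} (Springer, 2014); see also arXiv:1904.03341, Theorems 3 and 11.
\bibitem{Wie} J. Wiegold, Arch. Math. {\bf 25} (1974) 466; P. M. Neumann, Arch. Math. {\bf 26} (1975) 561.
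\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (American Mathematical Society, 1975), Ch.~IV.
\bibitem{DL} A. Dalgarno and J. T. Lewis, Proc. R. Soc. London A {\bf 233} (1955) 70.
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of Functions} (Oxford, 1939), \S5.8.
\end{thebibliography}
\end{document}
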